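\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{\mathbb{F}}
\def\E{\mathsf{E}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{A short proof of a sum--product inequality for small sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a finite set of nonzero elements of a field, with $|A|\le p^{2/3}$ if the field has characteristic $p>0$. We give a short self-contained proof of the Elekes-type inequality
$$|AA|\,|A\pm A|\ge \tfrac18|A|^{5/2},$$
which contains the theorem of Rudnev, Shakan and Shkredov that
$$|AA|^5|A\pm A|^4\gg|A|^{11-o(1)},\qquad\mbox{hence}\qquad |AA|+|A\pm A|\gg|A|^{1+\frac29-o(1)}.$$
Up to the constant, the inequality is known from the recent Szemer\'edi--Trotter theorem of Lewko and of Miao and Xie. The proof here needs one auxiliary polynomial and one Wronskian. It quotes no incidence theorem, and uses neither factorisation into irreducibles nor any form of B\'ezout's theorem.
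\end{abstract}

\section{Introduction and results}

Throughout, $F$ is a field and $F^*=F\setminus\{0\}$. The letter $p$ stands for the characteristic of $F$ when this is positive, and $p=\infty$ otherwise. For finite nonempty $A,B\subset F$ we put
$$A\pm B:=\{a\pm b:\,a\in A,\,b\in B\},\qquad AB:=\{ab:\,a\in A,\,b\in B\}.$$

Erd\H os and Szemer\'edi \cite{ES} asked how small $A+A$ and $AA$ can be simultaneously. For real sets, Elekes \cite{El} deduced from the Szemer\'edi--Trotter theorem that $|A+A||AA|$ is at least a constant times $|A|^{5/2}$. In positive characteristic, a power saving for $\max(|A+A|,|AA|)$ was first obtained by Bourgain, Katz and Tao \cite{BKT}. Rudnev's point--plane theorem \cite{Ru} later led to the exponent $6/5$ for small sets \cite{RRS}.

Rudnev, Shakan and Shkredov \cite[Theorem 2]{RSS} reached $11/9$. With $|A\pm A|=K|A|$ and $|AA|=M|A|$ for $A\subset F^*$, they proved that, up to logarithmic factors,
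\begin{equation}\label{rss}
\begin{aligned}
\max(K,M)&\ge|A|^{2/9} &&\mbox{if } |A|<p^{18/35},\\
K^4M^5&\ge|A|^2 &&\mbox{if } K^3M|A|^3<p^2.
\end{aligned}
\end{equation}
Their proof rests on the point--plane theorem and on the point--line bound of Stevens and de Zeeuw \cite{SdZ}. It combines several higher energies, and for sums it also needs a regularisation of $A$. Mohammadi and Stevens \cite{MS} elaborated this method to obtain the exponent $5/4$, up to logarithms, for $|A|$ up to about $p^{1/2}$.

The simplest route to \eqref{rss} that we know of in the literature is much more recent. Lewko \cite{Le} and, independently, Miao and Xie \cite{MX} extended the Szemer\'edi--Trotter theorem to positive characteristic, so that Elekes' argument applies there. Lewko also derives exponents beyond $5/4$. Yu \cite{Yu} explains and compares the two proofs. Each begins with an auxiliary polynomial in the plane coordinates and a slope variable. Each then passes to its squarefree part, removes the irreducible factors annihilated by a derivative, proves that what remains is coprime to its derivative, and applies a version of B\'ezout's theorem. Some exceptional points or lines are left over and are counted separately.

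This note shows that, for the sum--product problem, everything after the construction of the polynomial can be replaced by a degree count in one variable. The contribution is the proof: the estimates below can also be derived from \cite{Le}, and for $F=\F_p$ the first one appears in \cite{MX}, as a bound for $\max(|A+A|,|AA|)$ with an unspecified constant.

We write $\ll$, $\gg$ for inequalities up to constants, $\approx$ when both hold, and $\lesssim$, $\gtrsim$ when powers of $\log(2|A|)$ are ignored as well. If a hypothesis involves $\approx$, the constants in the conclusion may depend on those in the hypothesis.

\begin{theorem}[Sum--product]\label{t:sp}
Let $A\subset F^*$, $|A\pm A|=K|A|$ and $|AA|=M|A|$, with either choice of sign. Then
$$KM\ge\tfrac18\min\left(|A|^{1/2},\,p/|A|\right).$$
In particular, if $|A|\le p^{2/3}$, then
\begin{equation}\label{main}
\max(K,M)\ge\tfrac13|A|^{1/4}\qquad\mbox{and}\qquad K^4M^5\ge2^{-12}|A|^2.
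\end{equation}
\end{theorem}

Since $K,M\ge1$, either hypothesis in \eqref{rss} implies $|A|\le p^{2/3}$. Thus Theorem \ref{t:sp} gives both assertions of \eqref{rss}, for both signs and without logarithmic losses. Its proof occupies Sections \ref{s:pre} and \ref{s:sp}.

The last two sections are not needed for Theorem \ref{t:sp}. They show that the same count also recovers the other two results of \cite{RSS}.

\begin{theorem}[Few products, many differences]\label{t:fp}
Let $A,B\subset F^*$ with $|B|\approx|A|$, $|A-A|=K|A|$ and $|AB|=M|A|$. If $K|A|^3\le p^2$, then
$$K^5M^6\gtrsim|A|^3.$$
\end{theorem}

For $B=A$ this implies the bound $K^{24}M^{36}\gtrsim|A|^{13}$ of \cite[Theorem 3]{RSS}, because $K^{24}M^{36}\ge(K^5M^6)^{24/5}$. The hypothesis there is that $M^2K^2|A|^3<p^2$ or $|A|<p^{24/49}$, and either gives $K|A|^3\le p^2$, as $1\le K\le|A|$.

\begin{theorem}[Expansion]\label{t:ex}
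Let $A,B,C\subset F^*$ with $|B|\approx|C|\approx|A|\le p^{1/2}$ and $B\cap C\ne\emptyset$. Then
$$|AB-AC|\gtrsim|A|^{\frac32+\frac1{34}}.$$
\end{theorem}

In \cite[Theorem 4]{RSS} the range is $|A|<p^{4/9}$, and the gain over $3/2$ is $1/96$, or $1/56$ when $B=C$. Theorems \ref{t:fp} and \ref{t:ex} follow from our count by arguments known over the reals, due to Schoen and Shkredov \cite{SS}, Li and Roche-Newton \cite{LR}, and Iosevich, Roche-Newton and Rudnev \cite{IRR}.

Our proof of Theorem \ref{t:sp} has three borrowed ingredients. The lines are those of Elekes. The auxiliary polynomial is that of Miao and Xie \cite[Section 3]{MX}, and is closely related to the ``hidden derivative'' interpolation of \cite{BCPZZ} in coding theory. The Wronskian estimate is classical, and is used in much the same form by Guruswami and Kopparty \cite{GK}. The new step is the one that joins them. Elekes' lines fall into large parallel classes, and a polynomial vanishing on $m$ parallel lines has a leading form with a root of multiplicity $m$. A Wronskian counts such roots, however the polynomial factorises. The parallel classes are essential to this step, so we do not reprove the general Szemer\'edi--Trotter theorem.

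\section{Preliminaries}\label{s:pre}

A space of polynomials of small dimension cannot have high-order zeros at many places. The following form of this fact is the only point at which the characteristic matters.

\begin{lemma}\label{l:w}
Let $d,e,m$ be positive integers with $d\le p$ and $e\le m$. Let $U\subset F[y]$ be a nonzero subspace of dimension at most $e$, consisting of polynomials of degree less than $d$. Let $Z\subset F$ be a finite set such that, for each $b\in Z$, some nonzero element of $U$ is divisible by $(y-b)^m$. Then
$$(m-e)|Z|<ed.$$
\end{lemma}

\begin{proof}
By Gaussian elimination, $U$ has a basis of monic polynomials $u_1,\dots,u_r$ of degrees $d_1<\dots<d_r$. Put $\theta=y\frac{\partial}{\partial y}$ and
$$W:=\det\left(\theta^ju_i\right)_{1\le i\le r,\;0\le j<r}.$$
The leading monomial $y^{d_i}$ of $u_i$ is multiplied by $d_i^{\,j}$ under $\theta^j$, and $\theta$ does not raise degrees. So $\deg W\le d_1+\dots+d_r<ed$, and the coefficient of $y^{d_1+\dots+d_r}$ in $W$ is the Vandermonde determinant $\prod_{i<i'}(d_{i'}-d_i)$. Every factor lies strictly between $0$ and $p$, so $W\ne0$.

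Let $b\in Z$, and let $u=\sum c_iu_i\ne0$ be divisible by $(y-b)^m$. Replacing by $u$ some $u_i$ with $c_i\ne0$ turns $W$ into $c_iW$. Since $\theta$ lowers the multiplicity of a root by at most one, each entry of the new row is divisible by $(y-b)^{m-e}$. Hence so is $W$, and $(m-e)|Z|\le\deg W$.
\end{proof}

\section{Proof of Theorem \ref{t:sp}}\label{s:sp}

We count lines that come in parallel classes.

\begin{proposition}\label{p:lines}
Let $X,Y\subset F$ and $B\subset F^*$ be finite nonempty sets, and let $k,m$ be positive integers. Suppose that for each $b\in B$ there are $m$ distinct lines of slope $b$, each containing at least $k$ points of $X\times Y$. Then
$$|X||Y|\ge\frac{k^2}{8}\min\left(|B|,\;m,\;\sqrt{|B|m/k},\;p/k\right).$$
\end{proposition}

\begin{proof}
The slopes are nonzero, so $|X|,|Y|\ge k$. Therefore the integer $e:=\lceil3|X||Y|/k^2\rceil$ is at most $4|X||Y|/k^2$. If the proposition fails, then $2e$ is less than the above minimum, and so
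\begin{equation}\label{small}
2e<|B|,\qquad 2e<m,\qquad 4e^2k<|B|m,\qquad ek<p.
\end{equation}

\smallskip\noindent{\em Interpolation.}
Consider polynomials $Q(x,y,z)$ of total degree less than $ek$ in $x,y$ and of degree less than $e$ in $z$. They form a space of dimension
$$e\binom{ek+1}{2}>\tfrac12e^3k^2\ge\tfrac32e^2|X||Y|.$$
We require that, in $F[t,z]$,
\begin{equation}\label{cond}
t^e\ \mbox{ divides }\ Q(u+t,\,v+zt,\,z)\qquad\mbox{for all }(u,v)\in X\times Y.
\end{equation}
The coefficient of $t^j$ in $Q(u+t,v+zt,z)$ has degree less than $e+j$ in $z$, because each new factor $z$ comes with a factor $t$. So each point $(u,v)$ imposes at most $\sum_{j=0}^{e-1}(e+j)<\frac32e^2$ homogeneous linear conditions, and some $Q\ne0$ satisfies \eqref{cond}.

Let $y=bx+c$ be one of the given lines. By \eqref{cond} with $z=b$, the polynomial $Q(x,bx+c,b)$ is divisible by $(x-u)^e$ for each of the $k$ or more points $(u,v)\in X\times Y$ on the line. Its degree is less than $ek$, so it is the zero polynomial.

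\smallskip\noindent{\em The leading form.}
Fix $b\in B$, and let $y=bx+c_i$, $1\le i\le m$, be the given lines of slope $b$. We have shown that $Q(x,y,b)$, as a polynomial in $y$ over the domain $F[x]$, has the $m$ distinct roots $bx+c_i$. Thus
$$\prod_{i=1}^m(y-bx-c_i)\ \mbox{ divides }\ Q(x,y,b).$$
Let $H(x,y,z)$ be the sum of the terms of $Q$ of highest total degree in $x,y$. Then $H(x,y,b)$ is either zero or the leading form of $Q(x,y,b)$. Leading forms multiply, so in both cases it is divisible by $(y-bx)^m$. Now put
$$R(y,z):=H(1,y,z)=\sum_{j=0}^{e-1}R_j(y)z^j.$$
As $H$ is nonzero and homogeneous in $x,y$, we have $R\ne0$. Moreover, $\deg R_j<ek$, and
$$(y-b)^m\ \mbox{ divides }\ R(y,b)\qquad\mbox{for every }b\in B.$$

\smallskip\noindent{\em The count.}
All the polynomials $R(y,b)$ lie in the span $U$ of $R_0,\dots,R_{e-1}$. Fewer than $e$ values of $b$ give $R(y,b)=0$, since $R\ne0$ has degree less than $e$ in $z$. Apply Lemma \ref{l:w} with $d=ek$ to the remaining $b\in B$. Together with \eqref{small} it gives
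$$\tfrac14|B|m<(m-e)(|B|-e)<e^2k<\tfrac14|B|m,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sp}]
For $a,b\in A$, the line $y=b(x\mp a)$ contains the $|A|$ points
$$(t\pm a,\;bt)\in(A\pm A)\times AA,\qquad t\in A.$$
For fixed $b$, distinct $a$ give distinct lines of slope $b$. Proposition \ref{p:lines}, with $B=A$ and $k=m=|A|$, yields $KM\ge\frac18\min(|A|^{1/2},p/|A|)$. If $|A|\le p^{2/3}$, the minimum is $|A|^{1/2}$, and \eqref{main} follows from $\max(K,M)\ge(KM)^{1/2}$ and $K^4M^5\ge(KM)^4$.
\end{proof}

\section{Proof of Theorem \ref{t:fp}}

Put $n=|A|$. For a finite nonempty $D\subset F$, let $r_{A-D}(w)$ be the number of pairs $(a,d)\in A\times D$ with $a-d=w$, and let $\E_j(A,D):=\sum_wr_{A-D}(w)^j$.

\begin{corollary}\label{c:en}
Let $A,B\subset F^*$ with $|B|\approx n$ and $|AB|=Mn$. If $n^2|D|\le p^2$, then
$$\E_2(A,D)\ll Mn|D|^{3/2},\qquad\E_3(A,D)\lesssim M^2n|D|^2.$$
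\end{corollary}

\begin{proof}
Let $N_k$ be the number of $w$ with $r_{A-D}(w)\ge k$. Clearly $N_k\le n|D|/k$. We claim that
\begin{equation}\label{nk}
N_k\ll M^2n|D|^2/k^3.
\end{equation}
We may assume $N_k\ge1$, so that $k\le|D|$. If $r_{A-D}(w)\ge k$ and $b\in B$, then the line $y=b(x+w)$ contains at least $k$ points of $D\times AB$, namely the points $(d,ab)$ with $a-d=w$. Since $p\ge n|D|^{1/2}\ge\sqrt{nkN_k}$, Proposition \ref{p:lines} with $m=N_k$ gives
$$Mn|D|/k^2\gg\min\left(n,\;N_k,\;\sqrt{nN_k/k}\right).$$
If the minimum is the third term, this is \eqref{nk}. If it is the second, \eqref{nk} follows from $k\le|D|$ and $M\ge1$. If it is the first, then $M|D|/k^2\gg1$, and \eqref{nk} follows from $N_k\le n|D|/k$.

The bound for $\E_3$ now follows from $\E_3(A,D)\ll\sum_{k\le n}k^2N_k$. For $\E_2$, use the trivial bound on $N_k$ up to $\tau=M|D|^{1/2}$ and \eqref{nk} beyond it:
$$\E_2(A,D)\ll\sum_kkN_k\ll\tau n|D|+M^2n|D|^2/\tau\ll Mn|D|^{3/2}.\qedhere$$
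\end{proof}

We finish as in \cite{SS,LR}. Let $D=A-A$, and let $P$ be the set of $w$ with $r_{A-A}(w)\ge n/(2K)$. At least $n^3/2$ triples $(a,a',a'')\in A^3$ have $a-a'\in P$. Map each of them to $(u,v)=(a-a'',a'-a'')\in D^2$, so that $u-v\in P$. Two triples with the same image are translates of one another, so there are at most $\E_3(A,A)$ ordered pairs of such triples. By the Cauchy--Schwarz inequality and the definition of $P$,
$$\frac{n^6}{4}\le\E_3(A,A)\,|\{(u,v)\in D^2:\,u-v\in P\}|\le\E_3(A,A)\cdot\frac{2K}{n}\,\E_2(A,D).$$
Corollary \ref{c:en} applies to both energies, since $n^2|D|=Kn^3\le p^2$. It gives $n^6\lesssim K^{5/2}M^3n^{9/2}$, that is, $K^5M^6\gtrsim n^3$. \hfill$\Box$

\section{Proof of Theorem \ref{t:ex}}

Put $n=|A|$, $s=|AB-AC|$, $|AC|=Mn$ and $|A-A|=Kn$. For $b\in B$ and $w\in AC$, the line $y=bx-w$ contains $n$ points of $A\times(AB-AC)$. Apply Proposition \ref{p:lines} with $k=n$ and $m=Mn$. As $1\le M\ll n\le p/n$, all four terms in the minimum are $\gg\sqrt{Mn}$. Hence $s\gg M^{1/2}n^{3/2}$.

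Since $B\cap C\ne\emptyset$, the set $AB-AC$ contains a nonzero dilate of $A-A$, so $s\ge Kn$. Finally, $Kn^3\le n^4\le p^2$, and Theorem \ref{t:fp} for the sets $A,C$ gives
$$n^3\lesssim K^5M^6\ll(s/n)^5(s^2/n^3)^6=s^{17}n^{-23}.$$
Thus $s\gtrsim n^{26/17}=n^{3/2+1/34}$. \hfill$\Box$

\end{document}
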